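\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.35in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Stably irrational conic bundles]{Stably irrational conic bundles
over $\P^3$:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

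\begin{abstract}
We give a short proof of the theorem of Auel, B\"ohning, Graf von
Bothmer and Pirutka that a very general conic bundle of type $(7,1,1)$
over $\P^3$ is not stably rational. We degenerate the defining matrix
to an explicit diagonal one, and follow the solubility of one auxiliary
conic along rational curves in the base. The proof uses Hensel's lemma,
Newton polygons and textbook facts on quaternion algebras. It needs no
Chow groups, resolution of singularities, reduction modulo $p$ or
computer calculation.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntroduction}

Conic bundles have been a testing ground for the stable rationality
problem since Artin and Mumford \cite{AM72} found examples with
nontrivial Brauer group. The degeneration method of Voisin \cite{Voi15}
and Colliot-Th\'el\`ene--Pirutka \cite{CT-P16} carries such an
obstruction from one singular member of a family to the very general
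member. In this way Auel, B\"ohning, Graf von Bothmer and Pirutka
\cite[Thm.~6.6]{ABBP16} obtained the following result, which we reprove
here (see Theorem~\ref{tMain}).

\begin{theorem*}
Let $B$ be a very general symmetric matrix of forms on $\P^3_\C$ of
degrees
\[
\begin{pmatrix} 7&4&4\\ 4&1&1\\ 4&1&1 \end{pmatrix}.
\]
Then the conic bundle $Y_B\to\P^3$ defined by $B$ is not stably
rational.
\end{theorem*}

The proof in \cite{ABBP16} combines a formula for the unramified Brauer
group, an example over $\mathbb F_{10007}$ checked by computer, and a
universally $\mathrm{CH}_0$-trivial resolution. A second proof is
contained in the work of Ahmadinezhad and Okada \cite{AO18}, where this
family has type $[1,4,4]$. It uses differential forms on a universally
$\mathrm{CH}_0$-trivial resolution of an inseparable cover in
characteristic $2$. Later versions of the degeneration method do not
require the resolution to be computed: see Schreieder
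\cite{Sch18,Sch19}, the variants with $R$-equivalence of
Colliot-Th\'el\`ene \cite{CT18} and Fiammengo--L\"uders \cite{FL26}, and
the motivic approach of Nicaise--Ottem \cite{NO22}. They still depend on
the existence of resolutions or alterations.

Our argument takes place in the base $\P^3$ and uses none of these
general theorems. At a point $(x:y:z:w)$ over some field, we ask only
whether the quadratic form $\qf{x,y,z}$ is isotropic. The sections are
arranged as follows.

In Section~\ref{sSplit}, we write down a diagonal matrix $A_0$ with the
given degrees. We show that the answer is constant along rational curves
in the associated family of conics, and that it is negative at the
generic point of this family. At a complex point it is of course
positive.

In Section~\ref{sCurves}, we use a Newton polygon to break a rational
curve on a deformation of this family into a chain of such curves.

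In Section~\ref{sMain}, we observe that stable rationality would provide
a chain joining the generic point to a complex point.

Several ideas are borrowed. The fourfold defined by $A_0$ is birational
to the quadric surface bundle of Hassett, Pirutka and Tschinkel
\cite{HPT18}, and Case~2 of Lemma~\ref{lLocal} is their local
computation, in the form given in \cite[\S3]{CT18}. Adjusting the degrees
of that example by monomial factors is a device of \cite{Sch18}.
Specializing rational curves in place of zero-cycles is taken from
\cite{CT18}, the closest predecessor of this note. What we add is the
model $A_0$ and the observation that Lemma~\ref{lLocal} holds at all of
its points, however singular. This makes a smooth model, unramified
cohomology and the pairing with zero-cycles unnecessary.

\medskip

\textbf{Conventions.} All fields other than $\Q$ contain $\C$, so $-1$
is a square, and all valuations are trivial on $\C$. We write
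$\qf{a_1,\dots,a_n}$ for the quadratic form $\sum a_i\xi_i^2$. A form is
\emph{isotropic} if it has a nontrivial zero; degenerate forms are
therefore isotropic. A matrix of \emph{type} $(d_1,d_2,d_3)$ is a
symmetric matrix $A=(a_{ij})$ of forms in $x,y,z,w$ with
$\deg a_{ij}=(d_i+d_j)/2$. The fiber of $Y_A\to\P^3$ over $p$ is the conic
defined by the quadratic form $A(p)$. Rescaling the coordinates of $p$
replaces $A(p)$ by a similar form.

\section{Split points of a diagonal conic bundle}\label{sSplit}

We begin with the standard facts that will be used. For a field $K$ and
$a,b\in K^\times$, let $(a,b)\in\Br(K)[2]$ be the class of the
corresponding quaternion algebra. This symbol is symmetric and
bimultiplicative, and $(a,a)=0$ because $-1$ is a square.

\begin{itemize}
\item[(a)] We have $(a,b)=0$ if and only if $\qf{1,a,b}$ is isotropic,
if and only if $\qf{1,a,b,ab}$ is isotropic \cite[\S\S1.1, 1.3]{GS06}.

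\item[(b)] (Witt) If $C$ is the conic defined by $\qf{1,a,b}$, then the
kernel of $\Br(K)\to\Br(K(C))$ is generated by $(a,b)$
\cite[Thm.~5.4.1]{GS06}.

\item[(c)] A discrete valuation $v$ of $K$ with residue field $\kappa$
has a residue homomorphism $\Br(K)[2]\to\kappa^\times/\kappa^{\times2}$.
It factors through the completion of $K$ and sends $(a,b)$ to the class
of $a^{v(b)}/b^{v(a)}$ \cite[Ch.~6, 7]{GS06}.

\item[(d)] (Faddeev) A class in $\Br(K(u))[2]$ with trivial residue at
every closed point of $\P^1_K$ comes from $\Br(K)$ \cite[\S6.4]{GS06}.
\end{itemize}

Let $E$ be a complete discretely valued field. A nonzero vector over $E$
can be scaled to be \emph{primitive}, that is, integral with nonzero
reduction. This defines the reduction $\bar p$ of a point
$p\in\P^n(E)$. It also gives the first half of the next fact; the second
half is Hensel's lemma.

\begin{itemize}
\item[(e)] If a quadratic form $q$ with integral coefficients is
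isotropic over $E$, then its reduction $\bar q$ is isotropic. The
converse holds if $\bar q$ is nondegenerate.
\end{itemize}

Likewise a Severi--Brauer variety over $K$ with a $K((u))$-point has a
$K$-point, so $\Br(K)\to\Br(K((u)))$ is injective.

\medskip

Now put
\[
F=x^2+y^2+z^2-2(xy+yz+zx),\qquad g=x^2w^2+xyF,
\]
and consider the matrix of type $(7,1,1)$
\[
A_0=\diag(z^3g,\;x,\;y).
\]

\begin{definition}\label{dSplit}
A point $p=(x:y:z:w)\in\P^3(K)$ is \emph{liftable} if $A_0(p)$ is
isotropic over $K$. It is \emph{split} if $\qf{x,y,z}$ is isotropic over
$K$.
\end{definition}

Every point of $\Delta=\{xyz=0\}$ is split, and so is every point with
complex coordinates. By (a), a point outside $\Delta$ is split if and
only if $(x/z,y/z)=0$.

\begin{lemma}\label{lLocal}
Let $E$ be complete for a discrete valuation $v$, and let $p\in\P^3(E)$
be liftable. Then $p$ is split if and only if $\bar p$ is split.
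\end{lemma}

\begin{proof}
If $\bar p\notin\Delta$, this is (e). If $p\in\Delta$, both points are
split. So we assume $p\notin\Delta$ and $\bar p\in\Delta$, and must show
that $p$ is split. By hypothesis $\qf{zg,x,y}$ is isotropic. Scale the
coordinates of $p$ so that $\min\{v(x),v(y),v(z)\}=0$. Since
$\bar p\in\Delta$, there are two cases.

\medskip

\fbox{Case 1.} $v(xyz)=0$ and $v(w)<0$. Then
$g=(xw)^2\bigl(1+yF/(xw^2)\bigr)$ is a nonzero square by Hensel's lemma,
so $\qf{z,x,y}$ is isotropic.

\medskip

\fbox{Case 2.} $v(xyz)>0$. A nontrivial zero $(a,b,c)$ of $\qf{zg,x,y}$
gives the nontrivial zero $(b,c,xwa,a)$ of
\[
\qf{x,\,y,\,z,\,xyzF}.
\]
From here on we use only the isotropy of this form, a condition which is
symmetric in $x,y,z$. We may thus assume $v(x)>0$, so that
$\bar F=(\bar y-\bar z)^2$.

If $\bar y=\bar z$, then $y$ and $z$ are units and $y/z$ is a square, so
$\qf{y,z}$ is isotropic. If $\bar y\ne\bar z$, then $F$ is a nonzero
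square, so $\qf{x,y,z,xyz}$ is isotropic. This form is similar to
$\qf{1,x/z,y/z,xy/z^2}$, and $p$ is split by (a).
\end{proof}

We regard a morphism $f\colon\P^1_K\to\P^3_K$, possibly constant, as a
point $f(u)$ of $\P^3(K(u))$.

\begin{proposition}\label{pConstant}
Let $f\colon\P^1_K\to\P^3_K$ be a morphism such that $f(u)$ is liftable.
Then $f(0)$ is split if and only if $f(\infty)$ is split.
\end{proposition}

\begin{proof}
This is clear if $f$ maps into $\Delta$. Otherwise write
$f(u)=(x:y:z:w)$ and put $\alpha=(x/z,y/z)\in\Br(K(u))$. For a closed
point $P\in\P^1_K$, let $E_P$ be the completion of $K(u)$ at $P$. The
point $f(u)\in\P^3(E_P)$ is liftable and reduces to $f(P)$, so
Lemma~\ref{lLocal} gives
\begin{equation}\label{fLocal}
f(P)\text{ is split}\iff\alpha=0\text{ in }\Br(E_P).
\end{equation}
The residue of $\alpha$ at $P$ is trivial. For $f(P)\in\Delta$ this
follows from \eqref{fLocal}, and for $f(P)\notin\Delta$ both entries of
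$\alpha$ are units at $P$. By (d), $\alpha$ comes from a class
$\alpha_0\in\Br(K)$. For $P=0$ and $P=\infty$ the map
$\Br(K)\to\Br(E_P)$ is injective, so in both cases \eqref{fLocal} says
that $f(P)$ is split if and only if $\alpha_0=0$.
\end{proof}

Let $\eta=(x:y:1:w)$ be the generic point of $\P^3_\C$, and let $K_0$ be
the function field of the smooth conic over $\C(x,y,w)$ defined by
$A_0(\eta)$.

\begin{lemma}\label{lGeneric}
The point $\eta\in\P^3(K_0)$ is liftable and not split.
\end{lemma}

\begin{proof}
A conic has a point over its own function field, so $\eta$ is liftable.
The form $A_0(\eta)=\qf{g,x,y}$ is similar to $\qf{1,xg,yg}$, and
\[
(xg,yg)=(x,y)+(xy,g).
\]
By (b), the class $(x,y)$ is therefore nonzero over $K_0$ provided that
$(x,y)$ and $(xy,g)$ are both nonzero over $\C(x,y,w)$.

The residue of $(x,y)$ along $x=0$ is $y$, which is not a square in
$\C(y,w)$. The residue of $(xy,g)$ along the irreducible surface
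$xw^2+yF=0$ is $xy$. This surface has function field
$\C(x,y)(\sqrt{xyF})$. There $xy$ is not a square, because neither $xy$
nor $F(x,y,1)$ is a square in $\C(x,y)$.
\end{proof}

\section{Degeneration of rational curves}\label{sCurves}

A rational curve specializes to a chain of rational curves. This is the
known specialization of $R$-equivalence, due to Koll\'ar \cite{Kol04} and
Madore; see \cite[\S4]{CT18}. For our purpose the chain can simply be
written down.

\begin{proposition}\label{pChain}
Let $A$ be a matrix of type $(7,1,1)$ with coefficients in $\C[[t]]$ and
$A\equiv A_0\pmod t$. Let $K$ be a field, $L=K((t))$, and let
$f\colon\P^1_L\to\P^3_L$ be a morphism such that $A(f(u))$ is isotropic
over $L(u)$. Then $\overline{f(0)}\in\P^3(K)$ is split if and only if
$\overline{f(\infty)}$ is split.
\end{proposition}

\begin{proof}
Represent $f$ by a vector of polynomials in $u$,
\[
f(u)=\sum_{i\in I}t^{e_i}\bigl(b_i+O(t)\bigr)u^i,
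\qquad e_i\in\Z,\quad b_i\in K^4\smallsetminus\{0\},
\]
with $I$ finite and nonempty. Then $\overline{f(0)}=[b_{\min I}]$ and
$\overline{f(\infty)}=[b_{\max I}]$. Substituting $t^N$ for $t$ in $A$
and $f$ preserves the hypotheses and the $b_i$, and multiplies the $e_i$
by $N$. So we may assume that the graphs of the real linear functions
$m\mapsto e_i+im$, for $i\in I$, cross only at integer values of $m$.

For $m\in\Z$, let $I_m\subset I$ be the set of indices $i$ for which
$e_i+im$ is minimal, and put
\[
f_m(u)=\sum_{i\in I_m}b_iu^i.
\]
This is the reduction of the point $f(t^mu)\in\P^3(E)$, where
$E=K(u)((t))$. The form $A(f(t^mu))$ is isotropic over $L(u)\subset E$.
Taking primitive coordinates for $f(t^mu)$ and applying (e), we find
that $f_m(u)$ is liftable. Proposition~\ref{pConstant}, applied to the
morphism defined by $f_m$, gives
\begin{equation}\label{fLink}
[b_{\min I_m}]\text{ is split}\iff[b_{\max I_m}]\text{ is split}.
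\end{equation}
On the open interval $(m,m+1)$, a single one of our linear functions is
the smallest. Its slope is the least element of $I_m$ and the greatest
element of $I_{m+1}$. Thus $\min I_m=\max I_{m+1}$, and the equivalences
\eqref{fLink} link up. Since $I_m=\{\max I\}$ for $m\ll0$ and
$I_m=\{\min I\}$ for $m\gg0$, the result follows.
\end{proof}

\section{Stable irrationality of the very general conic bundle}\label{sMain}

The hypothesis of the next theorem holds outside a countable union of
hypersurfaces in the space of matrices, so it implies the theorem of the
Introduction.

\begin{theorem}\label{tMain}
Let $B$ be a matrix of type $(7,1,1)$ over $\C$. Assume that the
coefficients of its entries on and above the diagonal are algebraically
independent over $\Q$. Then $Y_B$ is not stably rational.
\end{theorem}

\begin{proof}
The entries of $B$ have no common zero and $\det B\neq0$, so
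$Y_B\to\P^3$ is flat with smooth generic fiber, and $Y_B$ is integral.
Suppose that it is stably rational.

\medskip

\textbf{Step 1.} \emph{Viewing $B$ as a deformation of $A_0$.}
This reduction is standard. The Puiseux field
$\Omega=\bigcup_n\C((t^{1/n}))$ is algebraically closed and has the same
cardinality as $\C$. The coefficients of $A_0+tB$ are algebraically
independent over $\Q$, because $A_0$ has integer coefficients and $t$ is
transcendental over $\C$. Extending both sets of coefficients to
transcendence bases, we get an isomorphism of abstract fields
$\C\to\Omega$ which takes $B$ to $A_0+tB$. Hence $Y_{A_0+tB}$ is stably
rational over $\Omega$, and so over some $\C((t^{1/n}))$.

Rename $t^{1/n}$ as $t$, and put $k=\C((t))$ and $A=A_0+t^nB$. For some
$r$, there is now a dense open subset $U\subset Y_A\times\A^r_k$ which is
$k$-isomorphic to an open subset of $\A^{r+4}_k$. Let
$\pi\colon U\to\P^3_k$ be the projection; it is dominant.

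\medskip

\textbf{Step 2.} \emph{Choosing two points of $U$.}
As $k$ is infinite, there is a point $P\in U(k)$. The reduction of
$\pi(P)$ has complex coordinates, so it is split.

Put $L=K_0((t))\supset k$, and view $\eta=(x:y:1:w)\in\P^3(K_0)$ as an
$L$-point. The form $A(\eta)$ reduces to $A_0(\eta)$, which is
nondegenerate and isotropic over $K_0$. By (e), the fiber of $Y_A$ over
$\eta$ is a smooth conic with an $L$-point, so the fiber of
$Y_A\times\A^r_k$ is $\P^1_L\times\A^r_L$. The elements $x,y,w\in L$ are
algebraically independent over $k$, as one sees by expanding a relation
in powers of $t$. So $\eta\colon\Spec L\to\P^3_k$ maps to the generic
point, and the fiber of $U$ over $\eta$ is a nonempty open subset of
$\P^1_L\times\A^r_L$. Hence there is a point $Q\in U(L)$ with
$\pi(Q)=\eta$. By Lemma~\ref{lGeneric}, the reduction of $\pi(Q)$ is not
split.

\medskip

\textbf{Step 3.} \emph{Joining them by a line.}
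In the coordinates of $\A^{r+4}_L$, the formula
$u\mapsto(P+uQ)/(1+u)$ defines a rational map
$\P^1_L\dashrightarrow U_L$ with values $P$ at $0$ and $Q$ at $\infty$.
Its composite with $\pi$ extends to a morphism $f\colon\P^1_L\to\P^3_L$.
The point $f(u)$ is the image of an $L(u)$-point of $Y_A$, so $A(f(u))$
is isotropic. By Step~2, $\overline{f(0)}$ is split and
$\overline{f(\infty)}$ is not. This contradicts
Proposition~\ref{pChain}.
\end{proof}

\begin{remark}\label{rRetract}
The same proof shows that $Y_B$ is not retract rational. Take $r=0$ and a
dense open $U\subset Y_A$ whose identity map factors through an open
subset $V$ of an affine space over $k$. Then $U(k)\neq\emptyset$, and in
Step~3 one joins the images of $P$ and $Q$ in $V$ and maps the line back
to $U$. The proofs in \cite{ABBP16} and \cite{AO18} also exclude
universal $\mathrm{CH}_0$-triviality, a property we do not consider.
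\end{remark}

\begin{remark}\label{rOtherTypes}
We have used only two properties of $A_0$: its coefficients are integers,
and $A_0(p)$ is similar to $\qf{zg,x,y}$ for $p\notin\Delta$. With
$h=xw^2+yF$, they are shared by
\[
\diag(xzh,\,x,\,y),\qquad\diag(h,\,xyz,\,z),\qquad\diag(zh,\,xy,\,1),
\]
which have types $(5,1,1)$, $(3,3,1)$ and $(4,2,0)$. They persist when an
entry is multiplied by $z^2$. Hence Theorem~\ref{tMain} holds, with the
same proof, for every type $d_1\ge d_2\ge d_3\ge0$ with $d_2\ge1$ and
$d_1+d_2+d_3\ge6$ other than $(2,2,2)$. That last type is the family
treated in \cite{HPT18}.
\end{remark}

\end{document}
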